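# Short Proofs for Linear Layouts with Priority Queues

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a priority queue layout of an edge-weighted graph, the vertices lie on a line and each page of edges is processed by a priority queue keyed by weight. Di Giacomo, Didimo, Förster, Ueckerdt, and Zink proved two main structure theorems for these layouts, and we give short, self-contained proofs of both. First, graphs of treewidth two can require arbitrarily many pages. We show this by replacing each edge of a tree by many paths of length two. Starting from a grid instead gives a polynomial lower bound for planar graphs. Second, eight forbidden minors characterize the graphs for which one page suffices under every weighting. We derive this from one greedy rule and one observation about light paths. Finally, a brief count improves the linear lower bound for complete bipartite graphs.

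## 1 Introduction

A *linear layout* orders the vertices of a graph and distributes its edges among *pages*. In the classical models, a left-to-right sweep can store the edges of each page in a stack [2] or in a queue [9]. Planar graphs need only a constant number of pages in either model [5, 12].

Di Giacomo, Didimo, Förster, Ueckerdt, and Zink [4] introduced a model for weighted graphs in which each page is a priority queue. The *priority queue number* $\operatorname{pqn}(G)$ is the number of pages that $G$ needs under its worst weighting. Two theorems form the core of their paper: $\operatorname{pqn}$ is unbounded on graphs of treewidth two, and the graphs with $\operatorname{pqn}(G)=1$ are characterized by eight forbidden minors. We know of no proofs of either theorem other than those in [4].

**Our contribution.** We reprove both theorems in full, without assuming any result of [4].

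(i) For treewidth two (Section 3), the original proof builds a recursive family of 2-trees with nested weight intervals. It treats a restricted kind of vertex ordering by a strengthened induction, and then removes the restriction by a second recursive construction. We use a single edge replacement with explicit weights, analyzed in three short steps. The only induction left is the classical one for the pathwidth of ternary trees. The argument also gives $n$-vertex planar graphs with priority queue number $\Omega(n^{1/8})$, where [4] states a logarithmic bound.

(ii) For the characterization (Section 4), the original proof examines vertex orders for the eight minors and for the graphs obtained from them by splitting vertices. It also uses eleven cases for $K_{2,3}$ and $K_4-e$. We use four weightings, each of which handles a whole family of subgraphs, and two cases for $K_{2,3}$ and $K_4-e$ together.

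(iii) We shorten the proof of the lower bound for $K_{n,n}$ and raise it from about $0.191n$ to $n/4$ (Section 5).

Each section identifies the ideas it takes from earlier work. We do not revisit the algorithmic results or the pathwidth upper bound of [4].

## 2 PQ-Layouts and Inversions

Graphs are finite and simple, and $[p]=\{1,\dots,p\}$. Fix a graph $G$, weights $w\colon E(G)\to\mathbb R$, and a left-to-right vertex ordering $\prec$. An edge $uv$ with $u\prec v$ *ends* at $v$ and *spans* each vertex $x$ with $u\prec x\prec v$. There is a *conflict at $x$* if an edge spanning $x$ is strictly lighter than an edge ending at $x$.

A *PQ-layout* consists of an ordering and a partition of the edges into pages, such that no two edges of a page are in conflict. The number $\operatorname{pqn}(G)$ is the least $k$ such that every weighting admits a PQ-layout with at most $k$ pages. It does not increase when passing to a subgraph.

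As in [4], edges $e_1,\dots,e_p$ with right endpoints $v_1,\dots,v_p$ form a *$p$-inversion* if

- $v_p\prec\dots\prec v_1$,
- all their left endpoints precede $v_p$, and
- $w(e_1)<\dots<w(e_p)$.

These edges are pairwise in conflict, so they occupy $p$ different pages.

## 3 PQ-Layouts of Graphs with Treewidth Two

Call a graph *$s$-wide* if each of its vertex orderings has a gap between consecutive vertices that is crossed by $s$ edges with distinct right endpoints. By a theorem of Kinnersley [10], this is equivalent to having pathwidth at least $s$, although we do not need that fact. The next lemma is classical; see, e.g., [6].

**Lemma 1.** *For every $s\ge1$, the complete ternary tree $T_s$ of height $s$ is $s$-wide.*

*Proof.* For $s=1$, any edge suffices. Let $s\ge2$ and fix an ordering. One of the three copies of $T_{s-1}$ below the root, say $T'$, contains neither the first nor the last vertex. By induction, some gap is crossed by $s-1$ edges of $T'$ with distinct right endpoints. The graph $T_s-V(T')$ is connected and contains the first and the last vertex. Hence it supplies one more edge across this gap, with a new right endpoint. ∎

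Given a graph $H$ and an integer $p\ge2$, we define a weighted graph $H^{(p)}$. Let $\varepsilon=1/(3p^2)$. Replace each edge $uv$ of $H$, with its endpoints named arbitrarily, by one path $uxv$ for every triple $(i,j,t)\in[p]\times[p]\times[p^2]$. Here $x$ is a new vertex, and

$$w(ux)=i+\varepsilon t,\qquad w(xv)=j-\varepsilon t .$$

The *level* of an edge is the integer nearest to its weight, so a smaller level means a smaller weight. The $p^2$ new vertices with the same $uv$, $i$, and $j$ form a *bundle*. We use two properties, both symmetric in $u$ and $v$:

- There is a bundle for every prescribed level in $[p]$ at $u$ and every prescribed level in $[p]$ at $v$.
- Within a bundle, the weights at $u$ and the weights at $v$ are ordered oppositely.

The opposite perturbations, and their use in Step 1 below, are taken from [4]. That step applies the Erdős–Szekeres theorem [7]: every sequence of more than $(p-1)^2$ distinct numbers has a monotone subsequence of length $p$. Steps 2 and 3 replace the recursive construction of [4], whose induction step also ends by collecting one edge from each of several groups.

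**Lemma 2.** *If $H$ is $p^2$-wide, then every vertex ordering of $H^{(p)}$ contains a $p$-inversion.*

*Proof.* Suppose that $\prec$ contains no $p$-inversion. Its restriction to $V(H)$ yields $p^2$ edges of $H$ that cross a common gap and have distinct right endpoints. Name them $u_{ij}v_{ij}$ for $i,j\in[p]$, so that every $u_{ij}$ lies left of the gap and

$$\underbrace{v_{pp}\prec\dots\prec v_{p1}}_{\text{block }p}\prec\dots\prec\underbrace{v_{1p}\prec\dots\prec v_{11}}_{\text{block }1}.$$

*Step 1.* Consider the bundle with level $i$ at $u_{ij}$ and level $j$ at $v_{ij}$. By the Erdős–Szekeres theorem, it has $p$ vertices whose parameters $t$ are monotone from left to right. If they all lay right of $v_{ij}$, then their edges to $u_{ij}$ or their edges to $v_{ij}$ would form a $p$-inversion. So the bundle contains a vertex $x_{ij}\prec v_{ij}$.

*Step 2.* Fix $i$. The edges $x_{i1}v_{i1},\dots,x_{ip}v_{ip}$ have levels $1,\dots,p$ and end at $v_{i1},\dots,v_{ip}$. They do not form a $p$-inversion, so some $x_{ij}$ lies right of $v_{ip}$. For this $j$ we have
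$$v_{ip}\prec x_{ij}\prec v_{ij}\preceq v_{i1}.$$
Set $e_i=u_{ij}x_{ij}$.

*Step 3.* Each $e_i$ has level $i$, starts left of all blocks, and ends between the first and the last vertex of block $i$. Thus $(e_1,\dots,e_p)$ is a $p$-inversion, a contradiction. ∎

**Theorem 3.** *For each $p$, some bipartite graph of treewidth two has priority queue number at least $p$.*

*Proof.* We may assume $p\ge2$. Let $T=T_{p^2}$. By Lemmas 1 and 2, the bipartite graph $T^{(p)}$ has priority queue number at least $p$.

Take a tree decomposition of $T$ of width one. For each new path $uxv$, attach the bag $\{u,x,v\}$ to a bag containing $u$ and $v$. This is a tree decomposition of $T^{(p)}$ of width two. Since $T^{(p)}$ has a cycle, its treewidth is exactly two. ∎

**Corollary 4.** *For each $p\ge2$, some bipartite planar graph with at most $2p^8$ vertices has priority queue number at least $p$.*

*Proof.* Let $H$ be the $s\times s$ grid with $s=p^2$. We recall the standard reason why $H$ is $s$-wide. Given an ordering, take the shortest prefix $S$ that meets all rows or all columns, say all rows. Suppose that $S$ contains a whole row. Then $S$ without its last vertex still meets all rows, if that vertex is in this row, or all columns, if it is not. This contradicts the choice of $S$. So each of the $s$ disjoint rows has an edge leaving $S$.

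Lemma 2 therefore applies. The graph $H^{(p)}$ is planar and bipartite, and it has $s^2+2s(s-1)p^4\le2p^8$ vertices. ∎

## 4 Characterizing Priority Queue Number 1

An ordering of a weighted graph is *valid* if it has no conflict. Thus $\operatorname{pqn}(G)\le1$ means that every weighting has a valid ordering. We first construct valid orderings (Section 4.1), then exhibit obstructions (Section 4.2), and finally show that nothing else can occur (Section 4.3).

The graph families, the eight minors, and the outline of the final classification are those of [4]. The simplification lies mainly in the proofs of Lemmas 5 and 7.

### 4.1 Graphs with Valid Orderings

A *rooted caterpillar* consists of a path that ends at the root, possibly of length zero, and any number of further vertices, called *legs*, each attached to one path vertex. A connected graph is *basic* if it is one of the following:

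- **B.1** a tree;
- **B.2** a cycle with one rooted caterpillar attached by its root;
- **B.3** a cycle with any number of pendant edges;
- **B.4** a triangle with rooted caterpillars at two vertices, or a 4-cycle with rooted caterpillars at two opposite vertices;
- **B.5** $K_{2,3}$ or $K_4-e$, the latter being $K_4$ minus an edge.

We use two ways of ordering vertices.

The *caterpillar order* [4] lists the path of a rooted caterpillar towards the root, with each path vertex immediately preceded by its legs. Only legs are spanned, and no edge ends at a leg.

The *greedy rule* is the rule of Prim's algorithm [11], and it subsumes the tree and cycle algorithms of [4]. Given an ordered prefix $S$, it appends the outer endpoint $v$ of a lightest edge leaving $S$. Conflicts at vertices of $S$ do not depend on how the ordering continues. Every edge that will span $v$ leaves $S$. Hence there is no conflict at $v$ if $v$ has only one neighbor in $S$, or if $v$ is the last vertex.

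**Lemma 5.** *Every weighting of a basic graph $G$ has a valid ordering.*

*Proof.* **B.1 and B.2.** Start with any vertex of the tree, or with the caterpillar in caterpillar order, and continue greedily. Every appended vertex, except possibly the last, has exactly one earlier neighbor.

**B.3 and B.4.** As in [4], we open the cycle at a heaviest edge. Write the cycle as $v_1\dots v_n$, where $v_1v_n$ has the largest weight $W$ on the cycle. In B.4, every cycle edge contains a root. So we may assume that $v_n$ is a root, and then the other root is $v_1$ or $v_2$.

A *branch* is a component of $G-\{v_1,\dots,v_n\}$. It is a tree attached to the cycle by one edge. Delete the edge $v_1v_n$, all branches attached at $v_n$, and all branches attached by an edge heavier than $W$. What remains is a caterpillar $K$ rooted at $v_n$. Its path finishes with $v_2\dots v_n$, and $v_1$ is either the preceding path vertex or a leg at $v_2$.

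List $K$ in caterpillar order and continue greedily. Each appended vertex has exactly one earlier neighbor, so only conflicts at vertices of $K$ need checking. No edge ends at a leg, and the edges of $K$ span only legs. Any other edge spanning a vertex of $K$ has weight at least $W$ and starts at a cycle vertex. Within $K$ it therefore spans only legs and cycle vertices. The edges ending at cycle vertices have weight at most $W$, so there is no conflict.

**B.5.** Let $zu$ be heaviest among the edges that have an endpoint $z$ of degree two, and let $u'$ be the other neighbor of $z$. Then $C=G-z$ is a cycle. Let $f$ be a heaviest edge of $C$.

- *Case 1: $f$ joins $u'$ to a vertex of degree two, or $w(zu')\ge w(f)$.* List the path $C-f$, finishing at $u'$ if $f$ contains $u'$, and then $z$. We have $w(zu)\ge w(f)$, and $zu'$ either spans nothing or has weight at least $w(f)$. So every edge that spans a vertex has weight at least $w(f)$. Only edges of $C$ end before $z$, so there is no conflict.
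- *Case 2: otherwise.* Now $f$ contains $u$, and $w(zu')<w(f)$. List $z$ and then the path $C-f$, finishing at $u$. The edge $zu'$ spans at most the first vertex of this path, and if it does, no edge ends there. The only other edges that span a vertex are $f$ and $zu$. An edge ending before $u$ is $zu'$ or an edge of $C$, and it has an endpoint of degree two. So it is no heavier than either $f$ or $zu$. ∎

### 4.2 Forbidden Minors and Obstructions

A *tail* is a pendant path with two edges. The forbidden minors of [4] are:

- $\mathcal F_1$: a 5-cycle with a chord;
- $\mathcal F_2$: two triangles with exactly one common vertex;
- $\mathcal F_3$: $K_4$;
- $\mathcal F_4$: a 4-cycle with a tail and a pendant edge at two adjacent vertices;
- $\mathcal F_5$: a triangle with two tails at one vertex;
- $\mathcal F_6$: a triangle with a tail at one vertex and a pendant edge at each of the other two;
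- $\mathcal F_7$ and $\mathcal F_8$: $K_4-e$ with a pendant edge at a vertex of degree two and three, respectively.

We work with subgraphs instead. A *theta graph* consists of three internally disjoint paths between two vertices. An *obstruction* is a graph of one of four kinds.

- **X.1** A theta graph in which some path has at least three edges; or two cycles that share exactly one vertex, or are disjoint and joined by a path; or $K_4$.
- **X.2** A 4-cycle $abcd$, a further path $ac$ or $aqc$, and a pendant edge at $a$ or $d$.
- **X.3** A cycle, a path leading away from a cycle vertex $x$ to a vertex $s$ (possibly $s=x$), and two tails $syz$ and $sy'z'$.
- **X.4** A cycle with an edge $ab$, a tail $xyz$ at a cycle vertex $x\notin\{a,b\}$, a pendant edge $f$ at $a$, and an edge $g$ at $b$ that avoids $x$. The edge $g$ is either pendant or the second cycle edge at $b$.

Contracting paths shows that every obstruction has a forbidden minor. We get $\mathcal F_1$, $\mathcal F_2$, or $\mathcal F_3$ from X.1, $\mathcal F_7$ or $\mathcal F_8$ from X.2, $\mathcal F_5$ from X.3, and $\mathcal F_6$ or $\mathcal F_4$ from X.4.

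A path is *lighter than $e$* if all of its edges are strictly lighter than $e$. Part (b) below extends a lemma of [4] about cycles.

**Observation 6.** *Every valid ordering has the following properties.*

*(a) Let $e$ end at $r$. A path that starts left of $r$, avoids $r$, and is lighter than $e$ stays left of $r$.*

*(b) Let $e$ be an edge of a subgraph $J$. Suppose that, for each endpoint $y$ of $e$, the edges of $J-y$ lighter than $e$ connect all vertices of $J-y$. Then $e$ ends at the last vertex of $J$.*

*(c) Let two disjoint edges end left of a vertex $r$. It is impossible that each is joined to $r$ by a path that is disjoint from, and lighter than, the other.*

*Proof.* A path violating (a) contains an edge that spans $r$ and is lighter than $e$. For (b), apply (a) to paths starting at the left endpoint of $e$. For (c), apply (a) to the edge that ends later and to the path starting at the other edge. ∎

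**Lemma 7.** *Every obstruction $X$ has a weighting with no valid ordering.*

*Proof.* In each case we specify weights and suppose that a valid ordering exists. Edges without a specified weight get weight $0$. The labels (a)–(c) refer to Observation 6.

**X.1.** Choose disjoint edges $e$ and $f$ as follows.

- In the theta graph, $f$ joins two interior vertices of a longest path, and $e$ lies on another path.
- For two cycles, take one edge from each, avoiding the vertex where that cycle is attached to the rest.
- In $K_4$, take any disjoint pair.

Set $w(e)=2$ and $w(f)=1$. The graph $X-y$ is connected for each endpoint $y$ of $e$, and $X-e-y$ is connected for each endpoint $y$ of $f$. By (b), both edges end at the last vertex of $X$. This is impossible, since they are disjoint.

**X.2.** Give $cd$, $da$, $ab$, $bc$ the weights $1,2,3,4$. Give the pendant edge weight $5$, and call its leaf $t$. Give $ac$ or $aq$, whichever is present, weight $6$.

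By (b), the last vertex of the 4-cycle is $b$ or $c$. Again by (b), the edge of weight $6$ ends at the last vertex $r$ of $X-t$, so $r\ne a$. As $X-r$ is connected, (a) shows that $r$ is last in $X$. If $r=q$, then no edge ends strictly between $c$ and $q$, because $cq$ is the unique lightest edge. So, whether $r=c$ or $r=q$, all of $a,b,d,t$ precede $c$.

The edges $da$ and $ab$ and the pendant edge are heavier than $cd$, so they end at or before $d$. In particular, $a,b\prec d$. Since $ab$ is heavier than $da$, it ends at $a$. Hence $b\prec a\prec d\prec c$. The pendant edge contains $a$ or $d$, so it ends at a vertex spanned by the lighter edge $bc$, a contradiction.

**X.3.** Give weight $2$ to a cycle edge $e$ that avoids $x$, and weight $1$ to $yz$ and $y'z'$. By (b), $e$ ends at the last vertex $r$ of $X$. In the tree $X-e$, the paths from $y$ and from $y'$ to $r$ use only edges of weight $0$. This contradicts (c) for $yz$ and $y'z'$.

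**X.4.** Set $w(ab)=3$, $w(f)=w(yz)=2$, and $w(g)=1$. All paths below are taken in the tree $X-ab$.

If $ab$ ends at $a$, then $g$ and $yz$ lie left of $a$ by (a). The shortest paths joining these two edges to $a$ use only edges of weight $0$, and each path avoids the other edge. This contradicts (c).

If $ab$ ends at $b$, then $f$ and $yz$ lie left of $b$ by (a). The shortest paths joining these two edges to $b$ use only edges of weight at most $1$, and each path avoids the other edge. This again contradicts (c). ∎

### 4.3 The Characterization

**Lemma 8.** *A connected graph $G$ that contains no obstruction as a subgraph is basic.*

*Proof.* Trees are basic. Suppose next that $G$ has two distinct cycles. By X.1, they share at least two vertices, so $G$ contains a theta graph. By X.1 again, every theta subgraph is $K_4-e$ or $K_{2,3}$. By X.2 and connectivity, every theta subgraph contains all vertices of $G$. Adding an edge to $K_4-e$ gives $K_4$, and adding an edge to $K_{2,3}$ creates a $K_4-e$ that misses a vertex. Both are excluded, so $G$ is of type B.5.

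Now suppose that $G$ has exactly one cycle $C$. Each vertex of $C$ is the root of a tree in $G-E(C)$. By X.3, no vertex of such a tree has two children that both have children. So all these trees are rooted caterpillars.

Unless $G$ is of type B.3, there is a tail at some vertex $x$ of $C$. Unless $G$ is of type B.2, another vertex $a$ of $C$ has a neighbor outside $C$. By X.4 with $g$ on the cycle, both $a$–$x$ paths in $C$ have at most two edges. This holds for every choice of $a$.

If $C$ is a 4-cycle, then $a$ is opposite to $x$ and hence unique. Otherwise $C$ is a triangle, and $a$ is unique by X.4 with $g$ pendant. In both cases $G$ is of type B.4. ∎

**Theorem 9.** *For every graph $G$, the following are equivalent:*

1. *$\operatorname{pqn}(G)\le1$;*
2. *every component of $G$ is basic;*
3. *none of $\mathcal F_1,\dots,\mathcal F_8$ is a minor of $G$.*

*Proof.* Components can be laid out one after another, and each $\mathcal F_i$ is connected. So we may assume that $G$ is connected. If $G$ is not basic, it contains an obstruction by Lemma 8. Then (1) fails by Lemma 7, and (3) fails because every obstruction has a forbidden minor. If $G$ is basic, then (1) holds by Lemma 5, and it remains to check (3).

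Each of $\mathcal F_1,\mathcal F_2,\mathcal F_3,\mathcal F_7,\mathcal F_8$ has more than one cycle, six edges, and a triangle. The first property rules out B.1–B.4, the second rules out $K_4-e$, and the last two together rule out $K_{2,3}$.

Each of $\mathcal F_4,\mathcal F_5,\mathcal F_6$ has a cycle and seven vertices, which rules out B.1 and B.5. In a connected graph with exactly one cycle, every connected minor that has a cycle can be obtained by contractions alone. Contracting an edge in a graph of type B.2, B.3, or B.4 gives a tree or a graph of the same type. Since $\mathcal F_4,\mathcal F_5,\mathcal F_6$ are not basic, they do not arise in this way. ∎

For a graph with at least one edge, condition (1) reads $\operatorname{pqn}(G)=1$, which is the form stated in [4].

## 5 Priority Queue Number of Complete Bipartite Graphs

We keep the weighting of [4] and its idea of counting diagonals in a grid of positions and weights, which has a precursor in [1]. Applying this count once, to all edges across the middle gap, avoids both the passage to a subgraph and the iterative peeling in [4].

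**Theorem 10.** *For every $n\ge1$, we have $\operatorname{pqn}(K_{n,n})>n/4$.*

*Proof.* Use a proper edge coloring with colors $1,\dots,n$ as the weighting, and fix an ordering. If $a$ of the first $n$ vertices belong to one side of the bipartition, then $a^2+(n-a)^2\ge n^2/2$ edges cross the middle gap.

For such an edge $e$, let $\rho(e)\in[n]$ be the position of its right endpoint within the right half. The sum $\rho(e)+w(e)$ takes at most $2n-1$ values, so more than $n/4$ of these edges have the same sum. Their right endpoints are distinct because the coloring is proper, and their weights decrease as the right endpoint moves right. Hence they form an inversion. ∎

## 6 Open Problems

(i) How large can the priority queue number of an $n$-vertex planar graph be? Corollary 4 gives $\Omega(n^{1/8})$. An upper bound of $O(\sqrt n)$ follows because planar graphs have pathwidth $O(\sqrt n)$ [3], and the priority queue number exceeds the pathwidth by at most one [4].

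(ii) Is the priority queue number of outerplanar graphs bounded, as asked in [4]? Their queue number is bounded [8]. Our construction contains $K_{2,3}$ and so does not apply.

(iii) Theorem 9 implies that edge contractions preserve the property $\operatorname{pqn}(G)\le1$. Is there a direct proof that avoids the classification?
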